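# Structured Mediation Analysis With Arbitrary Confounding Fields: Non-Gaussian Noise as an Instrument

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when one image per subject suffices to remove unobserved mediator–outcome confounding. The image is the sum of an exposure effect, a confounding field and voxel-level noise. The field may have any distribution and any rank, and may affect the outcome nonlinearly. We require of it only moment bounds and small increments between neighbouring voxels. The effect maps may be dense.

For noise obtained by blurring independent variables, with the blur and the distribution unknown, we prove a dichotomy. If the noise is Gaussian, the Natural Direct Effect (NDE) and Natural Indirect Effect (NIE) cannot be estimated consistently. For every other distribution with an exponential moment, both can be estimated at the root-$n$ rate with uniformly valid confidence intervals. The instruments are polynomials of local differences of the image itself.

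We also find the exact asymptotic minimax risk for the NDE, and for the NIE near the null. It is governed by the gap between the noise variance and a Bhattacharyya bound, whose order depends on the sample size and the resolution. Finally, reweighting on the same instruments estimates both effects without an outcome model.

## 1 Introduction

Image mediation analysis asks how much of an exposure's effect on an outcome passes through the brain, and where (Lindquist, 2012; Xu et al., 2026). Even when the exposure is randomized, the image is not. Any unrecorded trait that shapes both the image and the outcome biases the answer.

Xu, Yang and Kang (2024) proposed to remove this bias using spatial structure alone. Their method, BASMU, estimates a smooth confounding field from each subject's image and enters it in the outcome regression. They prove identifiability with the fields treated as parameters, and they give a formula for the bias. They do not show that the bias vanishes. Under their default prior, nominal 95% intervals cover the NIE in 66% of simulations and the NDE in 4%. It has remained open whether the goal can be reached at all.

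Other approaches need further structure:

- Factor adjustments (Wang and Blei, 2019; Yuan and Qu, 2024) fail without additional restrictions (D'Amour, 2019).
- The usual restriction is a low-dimensional confounder together with sparse or mostly null effects (Guo, Ćevid and Bühlmann, 2022; Miao et al., 2023; Shuai et al., 2023; Wang and Shah, 2025).
- Alternatives use observed sources of heteroscedasticity (Wickramarachchi, Lim and Sun, 2023) or external instruments (Li et al., 2026).
- The theory of spatial confounding (Guan et al., 2023; Datta and Stein, 2025; Huang, 2026) uses fine-scale variation of the outcome, which a scalar outcome does not have.

We show that the answer depends on the distribution of the noise. Local differences of the image nearly cancel the confounder. They also nearly cancel the low-frequency noise that carries information about the effect, and for Gaussian noise the loss is irreversible. Otherwise, nonlinear functions of the differences remain correlated with the low-frequency noise. For example, if the noise is skewed, a patch with unusually large local variance tends to have an unusually shifted noise average. Local variance is then an instrument.

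Several ingredients have earlier sources. Identification through non-Gaussianity goes back to Geary (1942) and Reiersøl (1950); see Tramontano, Drton and Etesami (2024) for graphical criteria. Kagan, Linnik and Rao (1965) showed that residuals help to predict the error of a sample mean unless the law is normal. Higher-order orthogonal estimating functions are developed by Waterman and Lindsay (1996), Mackey, Syrgkanis and Zadik (2018), and Bonhomme, Jochmans and Weidner (2024).

The closest technique is that of Jin, Mackey and Syrgkanis (2025). For a scalar treatment with *observed* confounders, they construct cumulant estimators of arbitrary orthogonality order and prove a Gaussian barrier. Here the confounder is unobserved and may have full rank, and the noise has unknown spatial dependence. Our lower bound matches in the constant for non-Gaussian laws.

Section 2 gives the framework and the minimax theorem. Section 3 constructs the estimators, Section 4 works out examples, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

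## 2 Structured Mediation With Confounding Fields Framework

Let $\Lambda\subset\mathbb Z^d$ be a set of $p$ voxels, of any shape. Deterministic maps on $\Lambda$ are extended by zero to $\mathbb Z^d$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\mathbf 1_s$ for the indicator of voxel $s$.

We observe $n$ independent copies of an exposure $X$, covariates $C$, an image $M\in\mathbb R^\Lambda$ and an outcome $Y$, generated by the structural equations

$$M=\mu+\epsilon,\qquad \mu=\alpha X+\Xi C+\eta, \tag{1}$$

$$Y=\beta^\top M+\gamma X+\zeta^\top C+V. \tag{2}$$

The confounding field $\eta$ and the outcome error $V$ are unobserved and may be arbitrarily dependent. Per unit of exposure, the NDE is $\gamma$ and the NIE is $\mathcal E=\alpha^\top\beta$.

The vector $(X,C)$ is bounded, has a fixed law with nonsingular second-moment matrix, and $C$ includes a constant. Let $\tilde X$ be the residual of the linear projection of $X$ on $C$, and let $v=E\tilde X^2$.

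**Assumption 1.**

(i) The noise $\epsilon$ is independent of $(X,C,\eta,V)$. It is the restriction to $\Lambda$ of a centered, stationary, finitely dependent field with a fixed law and finite moments of all orders.

(ii) Moreover, $\epsilon=g*e$. The $e_s$ are independent with a centered nondegenerate law $F$, and $E\exp(c|e_s|)<\infty$ for some $c>0$. The filter $g$ has finite support, sum one, and a Fourier transform without zeros.

Part (ii) describes blurred independent noise, including the unblurred case $g=\mathbf 1_0$. Our inference results need only part (i).

Let $\mathcal L\subset\mathbb R^\Lambda$ be a known subspace of dimension $L$, with orthogonal projection $\Pi$. The quantities $\Lambda,\mathcal L,\delta$ and $R\ge1$ may depend on $n$. Throughout, $\delta\to0$, $LR^2=o(\sqrt n)$, and the maps in $\mathcal L$ vary slowly:

$$\rho=\sup\{\|h(\cdot+y)-h\|:\ h\in\mathcal L,\ \|h\|=1,\ \|y\|=1\}\to0 .$$

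Fix constants $\tau$ and $A>\max(3\tau^4,\tau^{-2})$.

**Assumption 2.** The law belongs to the class $\mathcal P_n$ defined by:

(i) $\alpha,\beta\in\mathcal L$, $E(\eta\mid X,C)=0$ and $E(V\mid X,C)=0$;

(ii) $A^{-1}\le E(V^2\mid X,C)\le\tau^2$ and $EV^4\le A$;

(iii) $\|h^\top\mu\|_4\le R\|h\|$ for all $h\in\mathcal L$;

(iv) $\|\mu_s-\mu_{s'}\|_q\le q\delta$ for all neighbours $s,s'\in\Lambda$ and all $q\ge1$.

*Remark.* Part (i) says that the exposure is unconfounded and that the effect maps have a basis expansion. The field $\eta$ need not be stationary, and need not lie in $\mathcal L$.

To recover the BASMU model, multiply its voxel-integrated intensities by $\sqrt p$. Then $\alpha,\beta,\eta$ are $p^{-1/2}$ times functions on a cube, the noise is independent Gaussian, and $V$ is linear in $\eta$ plus noise. In this normalization $R$ is bounded and $\delta\asymp p^{-1/2-\mathsf h/d}$ for fields of Hölder exponent $\mathsf h\in[0,1]$. This covers Matérn fields of every smoothness, and the case $\mathsf h=0$ covers merely bounded fields.

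### 2.1 Information in the Noise

For a window radius $m$, collect the local differences

$$D_sM=(M_{s+y}-M_s:\ 0<|y|_\infty\le m).$$

Call a polynomial $\phi$ of these differences *$k$-orthogonal* if $E\,\partial^I\phi(D_0\epsilon)=0$ for every multi-index with $0\le|I|\le k$. Define the long-run covariances

$$\langle\phi,\phi'\rangle=\sum_s\operatorname{Cov}\{\phi(D_0\epsilon),\phi'(D_s\epsilon)\},\qquad \langle\phi,\epsilon\rangle=\sum_s\operatorname{Cov}\{\phi(D_0\epsilon),\epsilon_s\},$$

and $\sigma^2=\sum_s\operatorname{Cov}(\epsilon_0,\epsilon_s)$. The strength of the best $k$-orthogonal instrument is

$$\mathcal J_k=\sup_\phi\frac{\langle\phi,\epsilon\rangle^2}{\langle\phi,\phi\rangle}\le\sigma^2 .$$

The supremum is over all windows and all $k$-orthogonal polynomials, with $0/0=0$.

Under Assumption 1(ii) there is a one-dimensional counterpart. Let $e\sim F$, let $\mathcal A_k$ be the polynomials $\psi$ with $E\psi^{(r)}(e)=0$ for $0\le r\le k$, and put

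$$J_k=\sup_{\psi\in\mathcal A_k}\frac{\{Ee\psi(e)\}^2}{E\psi(e)^2}.$$

**Proposition 1.** *Under Assumption 1, for every $k\ge1$:*

(i) *$\mathcal J_k\ge J_k$.*

(ii) *$J_k>0$ if and only if $F$ is not Gaussian.*

(iii) *If $F$ has a smooth positive density $f$ with $f^{(r)}/f\in L^2(F)$ for $r\le k$, then $J_k=\sigma^2-\mathrm{Bh}_k$. Here $\mathrm{Bh}_k$ is the squared norm of the projection of $e$ on these functions, that is, the order-$k$ bound of Bhattacharyya (1946) for the location family of $F$.*

In particular, for smooth densities $J_1$ is the variance minus the reciprocal of the Fisher information.

### 2.2 Minimax Analysis With Unobserved Confounders

Let $R$ be fixed. Take a sequence $\alpha=\alpha_n\in\mathcal L$ with $\|\alpha\|\to a>0$ and $\max_s|\alpha_s|=O(p^{-1/2})$. Suppose it leaves room for a confounder:

$$\|X\|_\infty\|\alpha\|\le R/2,\qquad \|X\|_\infty|\alpha_s-\alpha_{s'}|\le\delta/2\quad\text{for all neighbours in }\mathbb Z^d .$$

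Let $\mathcal P_n(\alpha)$ be the laws in $\mathcal P_n$ with this exposure map and the given noise law. Define

$$r_n^K(\gamma)=\inf_{\hat\gamma}\sup_{\mathcal P_n(\alpha)}E\min\{n(\hat\gamma-\gamma)^2,K\}.$$

Define $r_n^K(\mathcal E)$ likewise over the subclass $\|\beta\|\le b_n$, where $b_n\to0$ and $\sqrt n\,b_n\to\infty$.

**Theorem 1.** *Let Assumptions 1 and 2 hold.*

(i) *If $F$ is Gaussian, then $\mathcal P_n(\alpha)$ contains pairs of laws with the same distribution of $(X,C,M,Y)$ whose NDEs, and whose NIEs, differ by an amount bounded away from zero.*

(ii) *If $F$ is not Gaussian and, for some integer $k\ge1$,*

$$np\,\delta^{2k}\to\infty,\qquad np\,\delta^{2k+2}\to0,$$

*then*

$$\lim_{K\to\infty}\lim_{n\to\infty}r_n^K(\gamma)=\tau^2\Big(\frac1v+\frac{a^2}{J_k}\Big),\qquad \lim_{K\to\infty}\lim_{n\to\infty}r_n^K(\mathcal E)=\frac{\tau^2a^2}{J_k}.$$

*The inner limit may be read as either $\liminf$ or $\limsup$. The lower bounds hold for estimators that know $g$, $F$ and $\alpha$. They are approached by estimators that know none of these.*

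*Remark.* Part (i) adapts the constructions of Reiersøl (1950) and D'Amour (2019). It does not contradict the identifiability result of Xu, Yang and Kang (2024), in which the $n$ fields are parameters of the likelihood. It shows that identifiability in that sense does not yield a consistent estimator, even for a rank-one Gaussian field as smooth as $\alpha$.

*Implications.* Suppose $\delta\le(np)^{-c}$ for some $c>0$. Then $np\delta^{2k+2}\to0$ for some $k$. Theorem 1(i), Proposition 1 and Theorem 2 below therefore show that **root-$n$ estimation is possible if and only if the noise is not Gaussian**. Roughness of the confounder affects only the constant, and it does so in discrete steps.

## 3 Three-stage Estimation

Fix an orthogonality order $k\ge1$ and an integer $m>k$. Let $\Lambda^\circ$ be the voxels whose radius-$m$ window lies in $\Lambda$. For a polynomial $\phi$, let $Z[\phi]$ be the image equal to $\phi(D_sM)$ on $\Lambda^\circ$ and zero elsewhere.

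Set aside two pilot samples of size $n_0$, where $n\delta+\sqrt n\le n_0=o(n)$. The remaining subjects form the main sample, with average $\mathbb P_n$.

**Stage 1 (calibration).** Take each monomial $z^I$ with $k<|I|\le m$. Add to it the polynomial of degree at most $k$ that makes all derivatives of orders $0,\dots,k$ average to zero over the vectors $D_sM$, $s\in\Lambda^\circ$, in the first pilot. This linear system is triangular with a constant nonzero diagonal. Call the result $\hat\phi_I$.

**Stage 2 (selection).** Fix a unit vector $h_0\in\mathcal L$. In the second pilot, regress $h_0^\top M$ on an intercept and the variables $h_0^\top Z[\hat\phi_I]$, adding $1/m$ times the identity to their sample covariance matrix. With the resulting coefficients $\hat c_I$, put $\hat\phi=\sum_I\hat c_I\hat\phi_I$ and $Z=Z[\hat\phi]$.

**Stage 3 (instrumental variables).** In the main sample, let a check denote a least-squares residual on $(X,C)$. As an operator on $\mathcal L$, put $\hat G=\mathbb P_n(\Pi\check Z\check M^\top\Pi)$, and set

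$$\hat\beta=\hat G^{-1}\mathbb P_n(\Pi\check Z\check Y),\qquad \hat\jmath=\frac{(h_0^\top\hat Gh_0)^2}{\mathbb P_n(h_0^\top\check Z)^2}.$$

Let $\hat\alpha$ and $\hat\gamma$ be the coefficients of $X$ in the regressions of $\Pi M$ and $Y-\hat\beta^\top M$ on $(X,C)$. Finally, put $\hat{\mathcal E}=\hat\alpha^\top\hat\beta$.

**Theorem 2.** *Let Assumptions 1(i) and 2 hold, with $np\delta^{2k+2}\to0$ and $\mathcal J_k>0$. There are constants $j_m\to\mathcal J_k$ such that the following holds for every sufficiently large fixed $m$. Define*

$$\varsigma_\gamma^2=\frac{\|\alpha\|^2EV^2}{j_m}+\frac{E\tilde X^2V^2}{v^2},\qquad \varsigma_{\mathcal E}^2=\frac{\|\alpha\|^2EV^2}{j_m}+\frac{E\tilde X^2\{\beta^\top(\eta+\epsilon)\}^2}{v^2},\qquad \varsigma_h^2=\frac{\|h\|^2EV^2}{j_m}.$$

*Uniformly over $\mathcal P_n$ and nonzero $h\in\mathcal L$, each of*

$$\frac{\sqrt n(\hat\gamma-\gamma)}{\varsigma_\gamma},\qquad \frac{\sqrt n(\hat{\mathcal E}-\mathcal E)}{\varsigma_{\mathcal E}},\qquad \frac{\sqrt n\,h^\top(\hat\beta-\beta)}{\varsigma_h}$$

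*converges in distribution to $N(0,1)$. For the NIE we require $\|\alpha\|+\|\beta\|$ to be bounded away from zero.*

*The same limits hold with plug-in variances. These use sample averages, the sample version of $\tilde X$, and $\hat\alpha$, $\hat\jmath$, $\check Y-\hat\beta^\top\check M$, $\hat\beta^\top\check M$ in place of $\alpha$, $j_m$, $V$, $\beta^\top(\eta+\epsilon)$.*

Wald intervals therefore have uniformly correct asymptotic coverage. The choice $h=\Pi\mathbf 1_s$ gives an interval for $\beta_s$ at a single voxel. The estimated instrument strength $\hat\jmath$ does not use the outcome.

### 3.1 Estimation Without an Outcome Model

The projected instrument $\Pi Z$ behaves asymptotically like an observed, randomized Gaussian perturbation of $\Pi M$. Reweighting on it can therefore imitate a shift of the image, and the NIE is the effect of such a shift.

**Assumption 3.** The exposure is Bernoulli with a fixed probability in $(0,1)$, and $C=1$. The variables $X,U,U',\epsilon$ are independent, where $U$ and $U'$ take values in arbitrary spaces. The potential mediators and outcomes are

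$$M(x)=\alpha x+\mu^0(U)+\epsilon,\qquad Y(x,z)=\mathsf y(x,\Pi z,U,U')\in[0,1],$$

with $\alpha\in\mathcal L$. The mean response $\mathsf f(x,z,U)=E\{\mathsf y(x,z,U,U')\mid U\}$ has its first three derivatives in $z\in\mathcal L$ bounded by $A$. Assumption 2(iii)–(iv) holds for $\mu=\alpha X+\mu^0(U)$. The numbers $L,R$ are fixed, and $\max_s\|\Pi\mathbf 1_s\|\le Ap^{-1/2}$.

This allows binary outcomes and interactions among the exposure, the image and the confounder. Both natural effects are differences between an observed arm mean and $\theta=EY\{1,M(0)\}$.

From half of the subjects, compute $\hat\phi,\hat G,\hat\alpha$ and the main-sample mean $\bar Z$ as above. None of these uses $Y$. Put $\hat u=(\hat G^\top)^{-1}\hat\alpha$.

Let $\ell_n=(\log n)^{2/3}$. Let $\chi_n$ be the identity on $[-\ell_n,\ell_n]$, with $|\chi_n(z)|\le\min(|z|,\ell_n+1)$ and three uniformly bounded derivatives. On the other half of the subjects, set

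$$\hat\theta=\frac{\sum_iX_i\omega_iY_i}{\sum_iX_i\omega_i},\qquad \omega_i=\exp\big[\chi_n\{-\hat u^\top(Z_i-\bar Z)\}\big].$$

**Theorem 3.** *Let Assumptions 1(i) and 3 hold, with $\delta+p^{-1/2}=O(n^{-c})$ for some $c>0$. Suppose that $np\delta^{2k+2}\to0$, $p\delta^{2k}=O(1)$ and $\mathcal J_k>0$. For every sufficiently large fixed $m$, uniformly over these laws,*

$$\hat\theta-\theta=O_P\{n^{-1/2}+n^{o(1)}(\delta+p^{-1/2})\}.$$

In the BASMU normalization, this gives the root-$n$ rate whenever $p\ge n^{1+c'}$ for some $c'>0$. For Gaussian noise, consistent estimation is again impossible; see Section S2.

## 4 Worked Examples

In the BASMU normalization with $n\asymp p^t$, the order in Theorem 1 is

$$k=\Big\lfloor\frac{1+t}{1+2\mathsf h/d}\Big\rfloor,$$

provided the ratio exceeds one and is not an integer.

Without confounding, least squares would have $\sigma^2$ in place of $J_k$. The ratio $J_k/\sigma^2$ is thus the fraction of information about $\beta$ that survives worst-case confounding.

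| Law $F$ | $k=1,2$ | $k=3,4$ | $k\to\infty$ |
|---|---|---|---|
| Gaussian | 0 | 0 | 0 |
| Logistic | 0.088 | 0.029 | 0 |
| Laplace | 1/2 | 1/2 | 1/2 |
| Uniform or centered exponential | 1 | 1 | 1 |

These values follow from equation (S.1) below. For uniform and exponential laws, the orthogonal complement of $\mathcal A_k$ contains only constants. For the Laplace law, it is spanned by $1$ and $\operatorname{sign}(e)$.

For the standard logistic law, it consists of the polynomials of degree at most $k$ in $F(e)$. The Legendre expansion of the logit then gives

$$J_k=\frac{\pi^2}3-4\sum_{r\le k,\ r\text{ odd}}\Big\{\frac1{r^2}-\frac1{(r+1)^2}\Big\}.$$

## 5 Conclusion and Discussion

Spatial structure can remove unobserved mediator–outcome confounding without sparsity, a factor model or an external instrument. Among blurred independent noises, the only exception is the Gaussian law.

The assumptions have substantive content. As in BASMU, the fine-scale variation $\epsilon$ must enter the outcome through the mediator and must be independent of the confounder. A confounder that changes the noise amplitude would violate this. We also assume stationary noise and an unconfounded exposure.

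The results are asymptotic, and we report no numerical study. The logistic example shows that intervals can be wide when the noise is close to Gaussian. The exact constant is established only under Assumption 1(ii), in the regimes of Theorem 1, and for the NIE only near $\beta=0$. Theorem 3 gives a rate but no confidence interval.

## Supplementary Materials

## S1 Proof of Proposition 1

For a law with cumulant generating function $\mathcal K$, the Appell polynomials are defined by

$$\sum_rA_r(x)z^r/r!=\exp\{zx-\mathcal K(z)\}.$$

They satisfy $A_r'=rA_{r-1}$, and $A_r$ has mean zero for $r\ge1$. Hence, for the law $F$, $\mathcal A_k=\operatorname{span}\{A_r:r>k\}$. Let $\kappa_r$ be the cumulants of $F$.

**Part (ii).** The identity $E[e\exp\{ze-\mathcal K(z)\}]=\mathcal K'(z)$ gives $EeA_r(e)=\kappa_{r+1}$. So $J_k=0$ exactly when $\mathcal K$ is a polynomial of degree at most $k+1$. The characteristic function is analytic in a strip, so it is then the exponential of a polynomial. By the theorem of Marcinkiewicz (1939), such a characteristic function is Gaussian. The converse is immediate.

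**Part (iii).** We show that $S\in L^2(F)$ is orthogonal to $\mathcal A_k$ if and only if, for some constants $c_r$,

$$S\,dF=\sum_{r=0}^kc_r(-\partial)^rF\quad\text{as distributions}. \tag{S.1}$$

Orthogonality says that the functional $\psi\mapsto E S(e)\psi(e)$ on polynomials vanishes on the common kernel of the functionals $\psi\mapsto E\psi^{(r)}(e)$, $r\le k$. Equivalently, it is a linear combination of them.

By the exponential moment, this identity extends to $\psi(x)=\exp(i\omega x)$ for small $\omega$, and by analyticity to all real $\omega$. That is the Fourier transform of (S.1). Differentiating at $\omega=0$ gives the converse.

Finally, $J_k$ is the squared norm of the projection of $e$ on the closure of $\mathcal A_k$. Part (iii) follows.

**Part (i).** By Wiener's lemma, $g$ has a convolution inverse in $\ell^1$. Let $g_\ell$ be its truncation to the cube of radius $\ell$, and let $u_\ell$ be the uniform distribution on that cube. Put

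$$U=(\mathbf 1_0-u_\ell)*g_\ell*\epsilon=t*e .$$

The filter applied to $\epsilon$ has finite support and sum zero, so $U_s$ is a linear function of $D_s\epsilon$ for a large window. As $\ell\to\infty$, the filter $t$ stays bounded in $\ell^1$ and tends to $\mathbf 1_0$ in $\ell^2$.

Given $\psi=\sum_{r>k}d_rA_r\in\mathcal A_k$, let $\phi=\sum_{r>k}d_rA_r^U(U_0)$, where $A^U_r$ are the Appell polynomials of $U_0$. Then $\phi$ is $k$-orthogonal. The generating function gives, for $r\ge2$,

$$\langle A_r^U,\epsilon\rangle=\kappa_{r+1}\sum_yt_y^r\longrightarrow\kappa_{r+1}.$$

The moments $EA_r^U(U_0)A_{r'}^U(U_s)$ have generating function

$$\exp\Big\{\sum_{i,j\ge1}\kappa_{i+j}T_{ij}(s)\frac{z^iz'^j}{i!\,j!}\Big\},\qquad T_{ij}(s)=\sum_yt_y^it_{y+s}^j .$$

Each moment is therefore a fixed polynomial in the $T_{ij}(s)$. Setting every $T_{ij}=1$ in that polynomial gives $EA_r(e)A_{r'}(e)$.

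For $r,r'\ge2$, each of its monomials has a sum over $s$ that tends to one. For a single factor, the sum is $(\sum t_y^r)(\sum t_y^{r'})\to1$. For several factors, Young's inequality gives $T_{ij}\to\mathbf 1_0$ in $\ell^2$, so the product tends to $\mathbf 1_0$ in $\ell^1$.

Thus $\langle\phi,\epsilon\rangle\to Ee\psi(e)$ and $\langle\phi,\phi\rangle\to E\psi(e)^2$. Taking the supremum over $\psi$ proves (i). ∎

## S2 Proof of Theorem 1

**Part (i).** Let $\Sigma=\operatorname{Cov}(\epsilon)$ and $q=\alpha^\top\Sigma\alpha$, which is bounded. Fix $\tau_0^2\in(A^{-1},\tau^2)$. Take independent centered normal variables $U,V'$, independent of $(X,C,\epsilon)$, with

$$\operatorname{Var}U=1,\qquad \operatorname{Var}V'=\tau_0^2-t^2(q+c^{-2}).$$

Set $\Xi=0$, $\zeta=0$, and

$$\eta=cU\Sigma\alpha,\qquad \beta=t\alpha,\qquad \gamma=-t\|\alpha\|^2,\qquad V=V'-t(c^{-1}+cq)U .$$

The map $\Sigma\alpha$ is a finite convolution of $\alpha$, restricted to $\Lambda$. So Assumption 2(iii)–(iv) holds for a small fixed $c>0$. The remaining conditions hold for all $|t|\le t_0$, with $t_0>0$ independent of $n$.

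Now $Y=t(\alpha^\top\epsilon-U/c)+V'$ has variance $\tau_0^2$ and is uncorrelated with $\eta+\epsilon$. By joint normality, $Y$ is independent of $(X,C,M)$. The observed law does not depend on $t$, whereas $\mathcal E=-\gamma=t\|\alpha\|^2$. This proves (i).

For binary $X$, replace the outcome by $\Phi(Y)$, where $\Phi$ is the normal distribution function. This gives observationally identical models of the form in Assumption 3, with $\theta=E\Phi\{N(-t\|\alpha\|^2,\tau_0^2)\}$. So $\theta$ is not consistently estimable either.

**Part (ii), upper bound.** Apply Theorem 2, whose proof does not use the present result. On the classes considered,

$$\varsigma_\gamma^2\le\tau^2(1/v+a^2/j_m)+o(1),\qquad \varsigma_{\mathcal E}^2\le\tau^2a^2/j_m+o(1).$$

The loss is bounded and continuous, so these expressions bound the limiting risks. Let $m\to\infty$ and use $\mathcal J_k\ge J_k$.

**Part (ii), lower bound.** We use a random confounder that perturbs every voxel, in the tradition of moment-matching priors (Lepski, Nemirovski and Spokoiny, 1999).

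*Step 1: one voxel.* Let $S$ be the projection of $e$ on $\mathcal A_k^\perp$, so that $\|e-S(e)\|_2^2=J_k$. It satisfies (S.1), with $c_0=0$ because it has mean zero. Put

$$\Gamma=\delta^k\sqrt{np}\to\infty,\qquad \varepsilon=\Gamma^{-1/4},\qquad \delta'=\delta\Big/\Big(4\sum_s|g_s|\Big).$$

Rescale a fixed smooth symmetric density on $[-1,1]$ to a density $\pi$ on $[-\delta',\delta']$. Define

$$\nu=\sum_{r=1}^kc_r(-\partial)^r\pi,\qquad \pi_0=(1-\varepsilon)\pi+\varepsilon\operatorname{Unif}[-\delta',\delta'],\qquad \pi_\vartheta=\pi_0-\vartheta\nu .$$

Then $\int\nu=0$ and $|\nu|\lesssim\varepsilon^{-1}\delta^{-k}\pi_0$. For $|\vartheta|\lesssim\varepsilon^{-1}(np)^{-1/2}$, it follows that $\pi_\vartheta$ is a density and $\pi_\vartheta/\pi_0\to1$ uniformly. Its mean is $-c_1\vartheta$.

Let $\xi\sim\pi_\vartheta$ be independent of $e$, and let $T=e+\xi$. Its density $q_\vartheta=F*\pi_\vartheta$ has score

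$$\dot\ell_\vartheta=-\frac{F*\nu}{q_\vartheta},\qquad |\dot\ell_\vartheta|\lesssim\varepsilon^{-1}\delta^{-k}.$$

By (S.1), $F*\nu=(S\,dF)*\pi$. At $\vartheta=0$, let $\iota$ indicate that $\xi$ came from the component $\pi$. Then

$$T+\dot\ell_0(T)=E\Big\{e+\xi-\frac{\iota\,S(e)}{1-\varepsilon}\ \Big|\ T\Big\}.$$

By Jensen's inequality, the $L^2$ norm of this variable is at most $\sqrt{J_k}+o(1)$. Since $q_\vartheta/q_0\to1$ uniformly, we obtain, uniformly in the stated range of $\vartheta$,

$$E_\vartheta(T+\dot\ell_\vartheta)^2\le J_k+o(1),\qquad E_\vartheta\dot\ell_\vartheta^2=O(1),\qquad E_\vartheta\dot\ell_\vartheta=0. \tag{S.2}$$

*Step 2: a submodel.* Put $h_{s'}=\sum_s\alpha_sg_{s-s'}$. Since $g$ has sum one and $\rho\to0$, we have $\|h\|\to a$. Also $\max_s|h_s|=O(p^{-1/2})$.

Fix $\lambda\ge0$ and $t_0>0$, and let $|t|\le t_0/\sqrt n$. Put $\chi(x)=\varepsilon^{-1}\tanh(\varepsilon x)$. Draw $V\sim N(0,\tau^2)$ independently of $(X,C)$. Given these, draw independent variables

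$$\xi_s\sim\pi_{\vartheta_s},\qquad \vartheta_s=t\,h_s\chi(V)/\tau^2,$$

at the finitely many sites that enter $g*\xi$ on $\Lambda$. Set

$$\eta=g*\xi,\qquad \Xi=0,\qquad \beta=t\alpha,\qquad \gamma=-t(\|\alpha\|^2+\lambda).$$

With $T=e+\xi$ and a suitable choice of $\zeta$, the model becomes

$$M=\alpha X+g*T,\qquad Y=V+tH,\qquad H=h^\top T-\lambda\tilde X .$$

These laws belong to $\mathcal P_n(\alpha)$ for large $n$. Indeed, $|\eta_s|\le\delta/4$, and $E\eta=0$ because $\chi$ is odd. Conditional independence gives $\|h'^\top\eta\|_4=o(1)$ uniformly over unit vectors $h'$. Also $\|\beta\|\le b_n$ eventually.

*Step 3: Fisher information.* Reveal $T$ to the statistician, which can only lower the risk. Given $(X,C)$, the density of $(T,Y)$ is the $N(0,\tau^2)$ density at $V=Y-tH$, multiplied by $\prod_sq_{\vartheta_s}(T_s)$.

Write $Q=\sum_sh_s\dot\ell_{\vartheta_s}(T_s)$. The score for $t$, multiplied by $\tau^2$, is

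$$V(H+Q)+\{\chi(V)-V\}Q-t\chi'(V)HQ. \tag{S.3}$$

Given $V$, the $T_s$ are independent and $E(h^\top T\mid V)=O(|tV|)$. By (S.2),

$$E\{(H+Q)^2\mid V\}\le a^2J_k+\lambda^2v+o(1)+O(t^2V^2),\qquad E(Q^2\mid V)=O(1).$$

So the second term of (S.3) tends to zero in $L^2$.

For independent centered pairs $(a_s,b_s)$,

$$E\Big(\sum a_s\Big)^2\Big(\sum b_s\Big)^2\le3\sum Ea_s^2\sum Eb_s^2+\sum Ea_s^2b_s^2 .$$

Hence the third term of (S.3) has second moment

$$O\{t^2(1+p^{-1}\varepsilon^{-2}\delta^{-2k})\}=O(n^{-1}+\Gamma^{-3/2})\to0.$$

Uniformly in $t$, the Fisher information per subject is therefore at most $\mathcal I+o(1)$, where

$$\mathcal I=(a^2J_k+\lambda^2v)/\tau^2 .$$

*Step 4: conclusion.* Apply the van Trees inequality (Gill and Levit, 1995) with the cosine-squared prior on $|t|\le t_0/\sqrt n$. It gives, for every estimator of $t$,

$$\sup_t nE(\hat t-t)^2\ge\{\mathcal I+\pi^2/t_0^2+o(1)\}^{-1},$$

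where $\pi$ now denotes the usual constant.

Projecting an estimator onto the parameter interval reduces its error and makes the loss bounded. So the bound also applies to the truncated loss once $K$ is large relative to $t_0^2$. Letting $K\to\infty$ and then $t_0\to\infty$ gives the lower bounds $(a^2+\lambda)^2/\mathcal I$ for $\gamma$ and $a^4/\mathcal I$ for $\mathcal E$. Choose $\lambda=J_k/v$ for the first and $\lambda=0$ for the second. ∎

## S3 Proof of Theorem 2

It suffices to argue along an arbitrary sequence of laws in $\mathcal P_n$. Constants may depend on $m$, $k$ and the fixed laws. Let $\mathcal F=\sigma(X,C,\eta,V)$.

**Step 1: moment bounds.** For a polynomial $\phi$ of degree at most $m$, let $|\phi|$ be the norm of its coefficients, and put $\bar\phi(z)=E\phi(D_0\epsilon+z)$. The map $\phi\mapsto\bar\phi$ commutes with differentiation. On $\Lambda^\circ$, define

$$Z^0_s[\phi]=\phi(D_sM)-\bar\phi(D_s\mu),\qquad Z^*_s[\phi]=\phi(D_s\epsilon)-\bar\phi(0),\qquad B_s[\phi]=\bar\phi(D_s\mu)-\bar\phi(0),$$

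and set all three to zero elsewhere. Thus $Z=Z^0+B$ up to a constant image.

By Assumption 2(iv), every coordinate of $D_s\mu$ has $L^q$ norm $O(\delta)$ for each fixed $q$. Given $\mathcal F$, the fields $Z^0$ and $Z^*$ are centered and jointly finitely dependent. Split the voxels into a bounded number of conditionally independent families and expand the fourth moments. For all $h\in\mathbb R^\Lambda$, this gives

$$\|h^\top Z^0\|_4+\|h^\top Z^*\|_4\lesssim|\phi|\,\|h\|,\qquad \|h^\top(Z^0-Z^*)\|_4\lesssim\delta|\phi|\,\|h\| . \tag{S.4}$$

Since $\rho\to0$, translating a unit vector of $\mathcal L$ by a fixed lag changes it by $o(1)$. In particular, its norm outside $\Lambda^\circ$ is $o(1)$. So, uniformly over unit $h,h'\in\mathcal L$,

$$E\big(h^\top Z^*[\phi]\;h'^\top Z^*[\phi']\big)=h^\top h'\,\langle\phi,\phi'\rangle+o(1). \tag{S.5}$$

The same holds with $\epsilon$ in place of either or both fields.

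**Step 2: calibration removes the bias.** Put $\varrho=(n_0|\Lambda^\circ|)^{-1/2}$. For each monomial $\phi$, the first-pilot average of $\phi(D_sM)-\bar\phi(D_s\mu)$ is $O_P(\varrho)$, by (S.4). The space of polynomials is finite-dimensional, so the bound $O_P(|\phi|\varrho)$ holds simultaneously for all $\phi$.

In particular, the pooled moments converge to those of $D_0\epsilon$. Hence $\hat\phi_I\to\phi_I$ in probability, where $\phi_I$ is the unique $k$-orthogonal polynomial that differs from $z^I$ by terms of degree at most $k$.

Fix $I$, and let $d_N=\partial^N\overline{\hat\phi_I}(0)=O_P(1)$. The calibration equations and Taylor's formula give, for $|N|\le k$,

$$d_N+\sum_{N'\ne0}\frac{d_{N+N'}}{N'!}\operatorname{avg}\{(D_s\mu)^{N'}\}=O_P(\varrho).$$

Each average is $O_P(\delta^{|N'|})$. Downward induction on $|N|$ yields

$$d_N=O_P(\delta^{k+1-|N|}+\varrho),\qquad |N|\le k.$$

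For a new subject, $B_s[\hat\phi_I]=\sum_{N\neq0}d_N(D_s\mu)^N/N!$. Conditionally on the pilot, its $L^4$ norm is therefore $O_P(\delta^{k+1}+\delta\varrho)$, uniformly in $s$. Summing squares over voxels,

$$\big\|\,\|B[\hat\phi_I]\|\,\big\|_4=O_P\big(\sqrt p\,\delta^{k+1}+\delta/\sqrt{n_0}\big)=o_P(n^{-1/2}). \tag{S.6}$$

**Step 3: selection.** By (S.4)–(S.6), the sample covariances in Stage 2 converge to $\langle\phi_I,\phi_{I'}\rangle$ and $\langle\phi_I,\epsilon\rangle$. Here the sampling error is $O_P(R/\sqrt{n_0})=o_P(1)$, and $Z^0$ is uncorrelated with $\mu$.

Therefore $\hat\phi\to\phi$ in probability, where $\phi=\sum c_I\phi_I$ maximizes

$$2\langle\phi,\epsilon\rangle-\langle\phi,\phi\rangle-\|c\|^2/m .$$

Any fixed $k$-orthogonal polynomial has this form for all large $m$, with the same coefficients. So the maximum tends to $\mathcal J_k$. For large $m$ it is positive, and then $\kappa:=\langle\phi,\epsilon\rangle>0$. The number $j_m=\kappa^2/\langle\phi,\phi\rangle$ lies between the maximum and $\mathcal J_k$, so $j_m\to\mathcal J_k$.

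The bound (S.6) also holds for $\hat\phi$. From now on we condition on the pilots, on events of probability tending to one on which $|\hat\phi-\phi|=o(1)$ and the norm in (S.6) is $o(n^{-1/2})$. Write $Z^0=Z^0[\hat\phi]$, $B=B[\hat\phi]$ and $Z^*=Z^*[\phi]$.

**Step 4: linearization.** Let $W=(X,C^\top)^\top$ and $Q=\Pi(\eta+\epsilon)$. Then $E(Q\mid W)=0$, and $\|h^\top Q\|_4\lesssim R\|h\|$ because $\eta=\mu-E(\mu\mid W)$. Put $G=E(\Pi Z^0Q^\top)$. Since $E(Z^0\mid\mathcal F)=0$, equations (S.4) and (S.5) give

$$G=E(\Pi Z^0\epsilon^\top\Pi),\qquad \|G-\kappa\,\mathrm{Id}\|\to0 .$$

By (2), $\hat G(\hat\beta-\beta)=\mathbb P_n(\Pi\check Z\check V)$. The constant image in $Z$ disappears on taking residuals. Second moments and (S.6) give

$$\|\mathbb P_n\Pi(Z^0+B)W^\top\|=O_P(\sqrt{L/n}),\quad \|\mathbb P_nWV\|=O_P(n^{-1/2}),\quad \|\mathbb P_nWQ^\top\|=O_P(R\sqrt{L/n}).$$

Consequently, in norm,

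$$\mathbb P_n(\Pi\check Z\check V)=\mathbb P_n(\Pi Z^0V)+o_P(n^{-1/2}),\qquad \hat G=\mathbb P_n(\Pi Z^0Q^\top)+O_P(R\sqrt{L/n}).$$

For unit vectors $h,h'\in\mathcal L$, the variable $h^\top Z^0Q^\top h'$ has variance $O(R^2)$. Hence, for any nonrandom $u\in\mathcal L$,

$$\|\hat G-G\|=O_P(RL/\sqrt n)=o_P(1),\qquad \|(\hat G-G)^\top u\|=O_P(\|u\|R\sqrt{L/n}). \tag{S.7}$$

It follows that $\|\hat\beta-\beta\|=O_P(\sqrt{L/n})$.

Given $h\in\mathcal L$, take $u=(G^\top)^{-1}h$. Then

$$h^\top(\hat\beta-\beta)=u^\top\mathbb P_n(\Pi\check Z\check V)-u^\top(\hat G-G)(\hat\beta-\beta).$$

The last term is $O_P(\|h\|RL/n)=o_P(\|h\|n^{-1/2})$. The variable $u^\top Z^0-h^\top Z^*/\kappa$ is centered given $\mathcal F$, and has $L^4$ norm $o(\|h\|)$ by (S.4). Therefore

$$h^\top(\hat\beta-\beta)=\mathbb P_n(Vh^\top Z^*)/\kappa+o_P(\|h\|n^{-1/2}).$$

Least squares gives $\|\hat\alpha-\alpha\|=O_P(R\sqrt{L/n})$, so $(\hat\alpha-\alpha)^\top(\hat\beta-\beta)=o_P(n^{-1/2})$. Also, $\hat\gamma-\gamma$ equals the coefficient of $X$ in the regression of $V$ on $W$, minus $\hat\alpha^\top(\hat\beta-\beta)$. Thus

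$$\hat\gamma-\gamma=\mathbb P_n\Big(\frac{\tilde XV}v-\frac{V\alpha^\top Z^*}\kappa\Big)+o_P\Big(\frac{1+\|\alpha\|}{\sqrt n}\Big),$$

$$\hat{\mathcal E}-\mathcal E=\mathbb P_n\Big(\frac{\tilde X\beta^\top Q}v+\frac{V\alpha^\top Z^*}\kappa\Big)+o_P\Big(\frac{1+\|\alpha\|+\|\beta\|}{\sqrt n}\Big).$$

**Step 5: normal limits.** The field $(Z^*,\epsilon)$ is centered and independent of $\mathcal F$, and $E\tilde XV=0$. So in each expansion the two summands are uncorrelated. By (S.5), the variances are the stated $\varsigma^2$ up to a factor $1+o(1)$.

Because $\sigma^2\ge\mathcal J_k>0$, we have

$$\varsigma_\gamma\gtrsim1+\|\alpha\|,\qquad \varsigma_{\mathcal E}\gtrsim\|\alpha\|+\|\beta\|,\qquad \varsigma_h\gtrsim\|h\|.$$

The standardized summands have fourth moments $O(R^4)=o(n)$. Lyapunov's theorem gives the three limits.

**Step 6: variance estimation.** Equations (S.4)–(S.7) give $\hat\jmath\to j_m$ in probability. Also $\|\hat\alpha-\alpha\|=o_P(1)$, and

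$$\mathbb P_n\{(\hat\beta-\beta)^\top\check M\}^2\le\|\hat\beta-\beta\|^2\,\mathbb P_n\|Q\|^2=O_P(L^2R^2/n)=o_P(1).$$

In empirical $L^2$ norm, the estimates of $V$ and $\beta^\top Q$ therefore have errors $o_P(1)$ and $o_P(1+\|\beta\|)$. The error in $\tilde X$ is $O_P(n^{-1/2})$ uniformly over subjects. Chebyshev's inequality, with $R^4=o(n)$, shows that each plug-in variance divided by its target tends to one. ∎

## S4 Proof of Theorem 3

We use a standard form of Stein's method for local dependence (compare Raič, 2004), and include the argument.

**Lemma.** *Let $W=\sum_s\xi_s$ be a finite sum of centered, $r$-dependent vectors of fixed dimension, indexed by $\mathbb Z^d$. Let $N$ be centered Gaussian with the same covariance $\Sigma$. If the third derivatives of $H$ are bounded by $b$, then*

$$|EH(W)-EH(N)|\lesssim b\sum_sE\|\xi_s\|^3 .$$

*Proof.* Let $W_s$ and $W_s'$ be the sums of the terms within distances $r$ and $2r$ of $s$. Then $\xi_s$ is independent of $W-W_s$, and $(\xi_s,W_s)$ is independent of $W-W_s'$. Taylor expansion gives

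$$E\xi_s^\top\nabla H(W)=\operatorname{tr}\{E\nabla^2H(W)\,E(W_s\xi_s^\top)\}+O\Big(b\sum_{|s'-s|\le2r}E\|\xi_{s'}\|^3\Big).$$

Summing over $s$ bounds $E\{W^\top\nabla H(W)-\operatorname{tr}\Sigma\nabla^2H(W)\}$ by a multiple of $b\sum_sE\|\xi_s\|^3$.

Apply this to $H_t(w)=EH(\sqrt t\,w+\sqrt{1-t}\,N)$, whose third derivatives are at most $t^{3/2}b$. Gaussian integration by parts shows that $\frac d{dt}EH_t(W)$ is $1/(2t)$ times the expression just bounded. Integrate over $t\in(0,1)$. ∎

The bounds in Section S3 on $\hat\phi,B,\hat G$ and $\hat\alpha$ use only the mediator equation. With $L$ and $R$ fixed, they give

$$\|\hat u\|=O_P(1),\qquad G^\top\hat u=\alpha+O_P(n^{-1/2}).$$

Condition on the first half of the sample, on events of arbitrarily high probability where these stochastic bounds hold with fixed constants. For a new subject, let $\mathcal F=\sigma(X,U)$. Then

$$-\hat u^\top(Z-\bar Z)=c_0-\hat u^\top B-\hat u^\top Z^0 ,$$

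where $c_0$ is a bounded constant. By (S.6) and $p\delta^{2k}=O(1)$, we have $E|\hat u^\top B|=O(\delta)$.

Put $W=(\Pi\epsilon,-\hat u^\top Z^0)$. Given $\mathcal F$, it is a centered, finitely dependent sum of the vectors $(\epsilon_s\Pi\mathbf 1_s,-\hat u_sZ^0_s)$. Since $|\hat u_s|\le\|\hat u\|\,\|\Pi\mathbf 1_s\|$, their third moments sum to $O(p^{-1/2})$ in expectation.

By (S.4), $W$ is within $O(\delta)$ in $L^2$ of a vector independent of $\mathcal F$. So its conditional covariance differs from its unconditional covariance by $O(\delta)$ in $L^1$.

Let $N=(N_1,N_2)$ be centered Gaussian, independent of $\mathcal F$, with the unconditional covariance of $W$. Then

$$\operatorname{Cov}(N_1,N_2)=-G^\top\hat u .$$

Write $\omega(z)=\exp\{\chi_n(c_0+z)\}$, and consider the three functions

$$X\omega(w_2)\,\mathsf f(1,\Pi\mu+w_1,U),\qquad X\omega(w_2),\qquad \omega(w_2)^2 .$$

Their first three derivatives are $O\{\exp(2\ell_n)\}=n^{o(1)}$. We make three replacements in their expectations:

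1. Dropping $\hat u^\top B$ costs $n^{o(1)}\delta$.
2. Replacing $W$ by $N$ costs $n^{o(1)}(p^{-1/2}+\delta)$. This follows from the lemma applied given $\mathcal F$, followed by Gaussian interpolation between the two covariances.
3. Removing $\chi_n$ under the Gaussian law costs $O\{\exp(-c'\ell_n^2)\}=o(1/n)$ for some $c'>0$.

It follows that $E\omega_i^2=O(1)$, and that $EX_i\omega_i$ is bounded away from zero. So $\hat\theta$ is within $O_P(n^{-1/2})$ of $EX_i\omega_iY_i/EX_i\omega_i$.

Up to the errors just listed, the Gaussian change-of-mean formula evaluates this ratio as

$$\frac{E\big[\exp(N_2)\,\mathsf f\{1,\alpha+\Pi\mu^0(U)+N_1,U\}\big]}{E\exp(N_2)}=E\,\mathsf f\{1,\Pi\mu^0(U)+N_1+\alpha-G^\top\hat u,U\}.$$

Since $\mathsf f$ is Lipschitz, deleting $\alpha-G^\top\hat u$ costs $O(n^{-1/2})$. One more application of the lemma replaces $N_1$ by $\Pi\epsilon$ at cost $O(p^{-1/2})$. What remains is $E\,\mathsf f\{1,\Pi M(0),U\}=\theta$. ∎
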